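\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\supp}{supp}

\title[The free Jacobi process for all parameter values]{On the density and the support of the free Jacobi process for all parameter values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demni, Hamdi and Hmidi determined the moments, the density and the support of the free Jacobi process starting at the unit when $\lambda=1,\theta=1/2$. We determine them for all parameter values. The moments are finite sums of Laguerre polynomials. The density lives on one interval, whose edges are two critical values of an elementary function $\Phi_t$, and its value at $x$ is given by the only root of $\Phi_t(u)=x$ in the upper half-plane. We also describe the density and the support for an arbitrary starting point. In the angle variable the cube of the density is Lipschitz. The density is analytic where it is positive, and the number of intervals on which it is positive never increases. This number equals one from an explicit time $T$ on, whatever the starting point. The time $T$ is optimal for equal or complementary traces, and equals $2$ when $\lambda=1,\theta=1/2$.
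\end{abstract}

\maketitle

\section{Reminder and motivation}
The matrix Jacobi process is the radial part of a corner of a unitary Brownian motion, and the free Jacobi process is its large-size limit (\cite{Demni}). To define it, let $(\mathscr{A},\tau)$ be a tracial W$^\star$-probability space containing two projections $P,Q$ of traces
\begin{equation*}
p:=\tau(P)=\lambda\theta\in(0,1),\qquad q:=\tau(Q)=\theta\in(0,1),
\end{equation*}
and a free unitary Brownian motion $Y$ (\cite{Biane}) which is $\star$-free from $\{P,Q\}$. The process is $J_t:=PY_tQY_t^\star P$. We write $\mu_t$ for its spectral distribution in $(P\mathscr{A}P,\tau/p)$ and $m_n(t)$ for the moments of $\mu_t$. The projections are called \emph{nested} if $P\le Q$ or $Q\le P$.

For nested projections with $\lambda=1,\theta=1/2$, Demni, Hamdi and Hmidi \cite{DHH} proved that $\mu_t$ is the distribution of $(2+Y_{2t}+Y_{2t}^\star)/4$. This describes $\mu_t$ in three ways. Its moments are finite sums of Laguerre polynomials, its density comes from Biane's transcendental equation for $Y_{2t}$ (\cite{Biane1}), and its support is an interval which reaches $0$ at time $2$.

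This theorem has been extended in several directions. For arbitrary projections of trace $1/2$, Collins and Kemp \cite{CK} proved that the density is continuous on $(0,1)$ and analytic where it is positive. Izumi and Ueda \cite{IU} reduced that case to a free multiplicative convolution, to which the results of Zhong \cite{Zhong} apply. For general traces, after the works \cite{DHm,IU}, Hamdi \cite{Ham0,Ham1,Ham2} used a L\"owner flow to show that $\mu_t$ consists of the unavoidable atoms and of a density which is continuous in the angle variable. The density is expressed there through boundary values of a function transported by the flow. The characteristic curves of this flow were integrated locally for equal ranks in \cite{DH2}, and a parametric form of the resolvent for all parameter values appears in \cite[Appendix D]{BGP}; see also \cite{DGH}. Moments were obtained in \cite{DH0} for $P=Q$, and in \cite{DH1} for general parameter values, with coefficients given by recurrence relations. As far as we know, these works do not determine the support or the behavior of the density near its zeros for general traces, even when $J_0=P$.

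In this paper we obtain the three descriptions for all parameter values. We obtain the last two for every starting point as well. Set
\begin{equation*}
a:=|p-q|,\quad b:=|1-p-q|,\quad \alpha:=a+b\in[0,1),\quad \beta:=a-b,\quad \kappa:=\frac{1-\alpha}{2}.
\end{equation*}
Since $\tau(E\wedge E')\ge\tau(E)+\tau(E')-1$ for any projections $E,E'$, we have
\begin{equation}\label{Dec}
p\,\mu_t=(p-q)_+\,\delta_0+(p+q-1)_+\,\delta_1+\sigma_t,
\end{equation}
where $\sigma_t$ is a positive measure of mass $\kappa$ on $[0,1]$. Nested projections correspond to $\sigma_0=\kappa\delta_1$. In that case everything is encoded by the meromorphic function
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_t(u):=1+\frac{E_\alpha(u)E_\beta(u)}{u-1},\\
E_\gamma(u):=(1-\gamma)\cosh\frac{t\sqrt u}{2}-\frac{u-\gamma}{\sqrt u}\sinh\frac{t\sqrt u}{2}.
\end{gathered}
\end{equation}
We prove in Theorem \ref{Nested} that $\supp\sigma_t$ is the interval $[\Phi_t(u_-),\Phi_t(u_+)]$, where $u_-<1<u_+$ are the real critical points of $\Phi_t$ nearest to its pole. For $x$ inside this interval, the equation $\Phi_t(u)=x$ has exactly one root $u$ in the upper half-plane $\HH$, and the density of $\sigma_t$ is
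\begin{equation}\label{Dens}
f_t(x)=\frac{1}{2\pi\sqrt{x(1-x)}}\,\Re\sqrt{u-\frac{a^2}{x}-\frac{b^2}{1-x}},
\end{equation}
with the principal square root. The support reaches $0$ if and only if $\lambda=1$ and $t\ge T$, where
\begin{equation}\label{T}
T:=\int_\kappa^\infty\frac{d\eta}{\eta(\eta+\alpha)}=\frac1\alpha\log\frac{1+\alpha}{1-\alpha}\qquad(T=2\text{ if }\alpha=0).
\end{equation}
Theorem \ref{Moments} gives the moments in closed form.

We deduce the description of the nested case from results valid for any pair $P,Q$. Theorem \ref{Density} gives the density and its regularity, with the optimal H\"older exponent $1/3$. Theorem \ref{Support} gives the support, and shows that the set $\{f_t>0\}$ is a single interval for all $t\ge T$, whatever the starting point. The model for these statements is Biane's study of the free convolution with a semicircular distribution (\cite{Biane2}); see also \cite{SC} for the description of a support through an inverse function. There the characteristic curves are straight lines. Here they are not, and we rely instead on two Riccati inequalities, proved in Proposition \ref{Ric} and in the course of Lemma \ref{Hol}. We show that $T$ is optimal when $ab=0$, hence among all bounds depending only on $\alpha$. We do not determine the optimal time when $ab\neq0$.

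\section{Characteristic curves and a Riccati inequality}
Dots denote time derivatives. For $z\notin\supp\sigma_t$, in particular for $z$ in $\Omega:=\C\setminus[0,1]$, define
\begin{gather*}
g_t(z):=\int\frac{\sigma_t(dx)}{z-x},\qquad X_t(z):=2z(1-z)g_t(z)+a-\alpha z,\\
u_t(z):=4z(z-1)g_t(z)^2+4(\alpha z-a)g_t(z)+\alpha^2.
\end{gather*}
According to \cite[Theorem 1.4]{CK}, the function $G_t(z):=g_t(z)+(p+q-1)_+/(z-1)$ satisfies
\begin{equation*}
\partial_tG_t=\partial_z\left\{z(z-1)G_t^2+[(1-2\min(p,q))z-a]G_t\right\},\qquad t>0,\ z\in\HH.
\end{equation*}
Here $1-2\min(p,q)$ equals $\alpha$ if $p+q\le1$ and $\beta$ otherwise. In both cases the equation becomes
\begin{equation}\label{PDE}
\partial_tg_t=\tfrac14\,\partial_zu_t.
\end{equation}
As $t\mapsto\sigma_t$ is weakly continuous, integration in time and analytic continuation extend \eqref{PDE} to $[0,\infty)\times\Omega$.

Our arguments only use that $(\sigma_t)$ is a weakly continuous family of positive measures of mass $\kappa$ on $[0,1]$ solving \eqref{PDE}. We may therefore \emph{restart} the family at any time. We may also \emph{reflect} it by $x\mapsto1-x$, which exchanges $a$ and $b$.

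The definitions give
\begin{gather}
X_t^2=u_t\,z(z-1)+a^2(1-z)+b^2z,\label{En}\\
X_t(z)=a+2\int(1-x)\,\sigma_t(dx)-z+2\int\frac{x(1-x)}{z-x}\,\sigma_t(dx).\label{Pick}
\end{gather}
A \emph{characteristic} is a solution in $\Omega$ of $\dot z_s=X_s(z_s)$. From \eqref{PDE} we get
\begin{equation}\label{Tr}
(\partial_t+X_t\partial_z)g_t=(2z-1)g_t^2+\alpha g_t,\qquad (\partial_t+X_t\partial_z)u_t=0.
\end{equation}
Thus $u=u_s(z_s)$ is constant along a characteristic. Applying $\partial_t+X_t\partial_z$ to \eqref{En} and using $a^2-b^2=\alpha\beta$, we obtain the linear equation
\begin{equation}\label{Lin}
\ddot z_s=u\left(z_s-\tfrac12\right)-\tfrac12\alpha\beta.
\end{equation}
Its solution with initial position $z$ and initial velocity $X$ is the entire function
\begin{equation*}
\Psi_s(z,X,u):=\frac12+\Big(z-\frac12\Big)\cosh(s\sqrt u)+X\frac{\sinh(s\sqrt u)}{\sqrt u}-\alpha\beta\frac{\cosh(s\sqrt u)-1}{2u}.
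\end{equation*}
We set
\begin{equation*}
F_s(\omega):=\Psi_s(\omega,X_0(\omega),u_0(\omega)),\qquad\omega\in\C\setminus\supp\sigma_0.
\end{equation*}
This function is explicit in terms of $\sigma_0$, holomorphic, and real for real $\omega$. The next proposition is a form of the subordination studied in \cite{IU,Ham0,DH2,BGP}, and we claim no novelty for it. In particular $u_t-\alpha^2$ corresponds to the square of the function $K$ of \cite{Ham2}.

\begin{pro}\label{Flow}
For $t\ge0$ and $z\in\Omega$, there is a unique characteristic $(z_s)_{0\le s\le t}$ with $z_t=z$. The map $\omega_t:z\mapsto z_0$ is holomorphic and preserves $\HH$, $(1,\infty)$ and $(-\infty,0)$. Moreover
\begin{equation}\label{Sub}
\begin{gathered}
z_s=\Psi_{s-t}(z,X_t(z),u_t(z))=F_s(\omega_t(z)),\\
u_t=u_0\circ\omega_t,\qquad X_t=\dot F_t\circ\omega_t.
\end{gathered}
\end{equation}
Conversely, for $\omega\in\Omega$, the curve $s\mapsto F_s(\omega)$ is a characteristic until it first meets $[0,1]$.
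\end{pro}

{\it Proof}: By \eqref{Pick}, $\Im X_s<0$ on $\HH$, and $X_s$ is Lipschitz, uniformly in $s$, on each half-plane $\{\Im z\ge\epsilon\}$. So for $z\in\HH$ the backward solution exists on $[0,t]$, and $\Im z_s$ decreases with $s$. For real $z>1$ we have $0\le(z-1)g_s(z)\le\kappa$, whence
\begin{equation}\label{Real}
-z\le X_s(z)\le-bz.
\end{equation}
The backward solution then exists and stays in $(1,\infty)$. The other points of $\Omega$ are handled by conjugation and reflection. The identities \eqref{Sub} follow from \eqref{Lin}. Finally, the maximal characteristic issued from $\omega$ coincides with $F_s(\omega)$, so it cannot stop while this curve is in $\Omega$. $\hfill\blacksquare$

\medskip
The following inequality bounds the lifetime of a characteristic. For $z=\xi+iy\in\HH$, put
\begin{equation*}
\eta_t(z):=\int\frac{\xi(1-x)+(1-\xi)x}{|z-x|^2}\,\sigma_t(dx).
\end{equation*}

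\begin{pro}\label{Ric}
A characteristic in $\HH$ which enters the strip $0\le\Re z\le1$ never leaves it, and in this strip $\eta=\eta_s(z_s)$ satisfies $\dot\eta\ge\eta(\eta+\alpha)$.
\end{pro}

{\it Proof}: Along the characteristic, let
\begin{equation*}
I_0:=\int\frac{(1-x)\,\sigma_s(dx)}{|z-x|^2},\qquad I_1:=\int\frac{x\,\sigma_s(dx)}{|z-x|^2},\qquad I:=I_0+I_1,
\end{equation*}
and write $r:=\Re g_s$, $d:=2\xi-1$, $h:=\xi(1-\xi)$. Then
\begin{equation*}
g_s=r-iyI,\qquad I_0=(1-\xi)I+r,\qquad I_1=\xi I-r,\qquad\eta=2hI+dr.
\end{equation*}
Real and imaginary parts of $\dot z=X_s(z)$ and of the first equation in \eqref{Tr} give
\begin{align*}
\dot\xi&=2hr+2y^2(r-dI)+a-\alpha\xi,\\
-\dot y/y&=2(h+y^2)I+2dr+\alpha,\\
\dot r&=d(r^2-y^2I^2)+4y^2rI+\alpha r,\\
\dot I&=2hI^2+4drI-2r^2+4y^2I^2+2\alpha I.
\end{align*}
The first line also reads $\dot\xi=(1-\xi)(a+2|z|^2I_0)-\xi(b+2|1-z|^2I_1)$. Hence $\dot\xi\ge0$ when $\xi\le0$ and $\dot\xi\le0$ when $\xi\ge1$, which proves the first claim. Next, $\dot\eta=2h\dot I+d\dot r+2(r-dI)\dot\xi$. Substituting and using $d^2=1-4h$, we find
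\begin{equation*}
\dot\eta=\eta^2+\alpha\eta+2a(1-\xi)I_0+2b\xi I_1+y^2\left[2I^2+(2r-dI)^2\right].
\end{equation*}
The last three terms are nonnegative in the strip. $\hfill\blacksquare$

\begin{cor}\label{Bound}
{\rm(i)} If $t\ge T$, then $\omega_t(\HH)$ does not meet the disc $|z-1/2|\le1/2$.

{\rm(ii)} For $t>0$ there is a constant $C_t$, depending only on $t$, such that $|u_s|\le C_t$ on $\Omega$ for all $s\ge t$. In particular $\sigma_t$ has no atom at $0$ or $1$.
\end{cor}

{\it Proof}: (i) In this disc $|z|^2\le\xi$, so that
\begin{equation*}
\xi(1-x)+(1-\xi)x-|z-x|^2=\xi-|z|^2+x(1-x)\ge0.
\end{equation*}
Thus $\eta_0(z)\ge\kappa$. By Proposition \ref{Ric} and \eqref{T}, $\eta$ cannot remain finite on $[0,T]$ along the characteristic issued from $z$.

(ii) By restarting and conjugating, it suffices to bound $u=u_t(z)$ for $z\in\HH$. Consider the characteristic ending at $z$. Suppose first that for $s\le t/2$ it stays in one of the two discs of radius $1/4$ centered at $0$ and $1$. Fix a smooth probability density $\chi$ compactly supported in $(0,t/2)$. By \eqref{Lin},
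\begin{equation*}
u\int\chi(s)\left(z_s-\tfrac12\right)ds=\int\ddot\chi(s)z_s\,ds+\tfrac12\alpha\beta.
\end{equation*}
The integral on the left has modulus at least $1/4$, so $u$ is bounded.

Otherwise some $z_s$ with $s\le t/2$ lies outside both discs. If its distance to $[0,1]$ is at least $1/8$, then $u_s(z_s)$ is bounded by an absolute constant. If not, then $1/8\le\xi\le7/8$ and $y<1/8$. Proposition \ref{Ric} gives $\eta_s(z_s)\le2/t$, whence $|g_s(z_s)|^2\le\kappa I\le4\eta_s(z_s)\le8/t$. Again $u$ is bounded.

Finally $X_t(z)\to a+2\sigma_t(\{0\})$ as $z\uparrow0$, while $X_t(z)^2\to a^2$ by \eqref{En}. So there is no atom at $0$, nor at $1$ by reflection. $\hfill\blacksquare$

\section{The density for an arbitrary starting point}
The goal of this section is the following theorem.

\begin{teo}\label{Density}
Let $P,Q$ be arbitrary and let $t>0$.

{\rm(i)} The measure $\sigma_t$ has a density
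\begin{equation*}
f_t(x)=\frac{\rho_t(2\arccos\sqrt x)}{2\pi\sqrt{x(1-x)}},
\end{equation*}
where $\rho_t$ is even and $2\pi$-periodic, and $\rho_t^3$ is Lipschitz on $\R$ with a constant depending only on $t,a,b$. The function $f_t$ is real analytic on $O_t:=\{x\in(0,1):f_t(x)>0\}$.

{\rm(ii)} A point $x\in(0,1)$ belongs to $O_t$ if and only if there is $\omega\in\HH$ such that $F_t(\omega)=x$ and $F_s(\omega)\in\HH$ for $0\le s<t$. This $\omega$ is unique, and $f_t(x)$ is given by \eqref{Dens} with $u=u_0(\omega)$.
\end{teo}

We need three lemmas. The first one produces gaps in the support.

\begin{lem}\label{Gap}
Let $t>0$ and let $L\subset\R\setminus\supp\sigma_0$ be an open interval which meets the closure of $\omega_t(\HH)$ and on which $F_t'$ does not vanish. Then $F_t'>0$ on $L$, the map $\omega_t$ extends analytically across $F_t(L)$ as the inverse of $F_t$, and $F_t(L)\cap\supp\sigma_t=\emptyset$.
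\end{lem}

{\it Proof}: By exhaustion, we may replace $L$ by a relatively compact subinterval. Then $F_t$ maps a neighborhood $U$ of $L$ biholomorphically onto a thin rectangle around $F_t(L)$. The open set $\{z\in\HH:\omega_t(z)\in U\}$ is not empty, and on it $\omega_t=(F_t|_U)^{-1}$. This identity therefore holds on the whole upper half of the rectangle. Since $\omega_t$ preserves $\HH$, we get $F_t'>0$. Moreover $X_t=\dot F_t\circ\omega_t$ extends across $F_t(L)$ with real values. We conclude by Stieltjes inversion in \eqref{Pick} and Corollary \ref{Bound}(ii). $\hfill\blacksquare$

\begin{lem}\label{Wall}
Let $t>0$. There is $\epsilon>0$, depending only on $t,a,b$, such that $\sigma_t([1-\epsilon,1])=0$ if $b>0$, and $\sigma_t([0,\epsilon])=0$ if $a>0$.
\end{lem}

{\it Proof}: By reflection it suffices to treat $b>0$. Restarting at half time, we may assume that $|u_s|\le C$ for all $s\ge0$. For real $z>1$ we have $u_s(z)\ge4bg_s(z)$, so \eqref{Pick} yields $-X_s'(z)\le1+2g_s(z)\le C'$. Therefore
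\begin{equation*}
F_t'(\omega_t(z))=\exp\int_0^tX_s'(z_s)\,ds\ge e^{-C't},
\end{equation*}
and $e^{bt}z\le\omega_t(z)\le e^tz$ by \eqref{Real}. Letting $z\downarrow1$, we find $\omega\in[e^{bt},e^t]$ in the closure of $\omega_t(\HH)$ with $F_t(\omega)=1$ and $F_t'(\omega)\ge e^{-C't}$. On the disc of center $\omega$ and radius $(e^{bt}-1)/2$, the function $F_t$ is bounded independently of $\sigma_0$. By Cauchy's estimates, $F_t'\ge e^{-C't}/2$ on an interval centered at $\omega$ whose length is independent of $\sigma_0$. Lemma \ref{Gap} applies to this interval. $\hfill\blacksquare$

\medskip
We now pass to the angle variable $\phi\in\HH$, with $z=\cos^2(\phi/2)\in\Omega$. Let $\nu_t$ be the symmetric probability measure on $\R/2\pi\mathbb{Z}$ whose image under $\psi\mapsto\cos^2(\psi/2)$ is $2\sigma_t+a\delta_0+b\delta_1$. Set
\begin{gather*}
v_t(\phi):=\int\cot\frac{\phi-\psi}{2}\,\nu_t(d\psi)=-\frac{2X_t(z)}{\sin\phi},\\
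W(\phi):=\frac{a^2}{\cos^2(\phi/2)}+\frac{b^2}{\sin^2(\phi/2)}.
\end{gather*}
Solutions of $\dot\phi=v_s(\phi)$ project onto characteristics, and \eqref{En}, \eqref{Tr} become
\begin{equation}\label{Bur}
v_t^2=W-u_t(z),\qquad(\partial_t+v_t\partial_\phi)v_t=\tfrac12W'.
\end{equation}

\begin{lem}\label{Hol}
Let $t,\delta>0$. There is $C$, depending only on $t,\delta,a,b$, such that
\begin{equation*}
|v_t'(\phi)|\,(\Im v_t(\phi))^2\le C
\end{equation*}
whenever $0<\Im\phi\le1$ and $\Re\phi$ is at distance at least $2\delta$ from the poles of $W$.
\end{lem}

{\it Proof}: We start with an estimate valid at any fixed time. Let $\tilde\nu$ be the periodic lift of $\nu$ to $\R$ and let $0<y=\Im\phi\le2$. The partial fraction expansion of the cotangent gives
\begin{equation*}
A:=-\frac{\Im v(\phi)}{y}=2\int\frac{\tilde\nu(d\psi)}{|\phi-\psi|^2},\qquad A+\Re v'(\phi)=4y^2\int\frac{\tilde\nu(d\psi)}{|\phi-\psi|^4}.
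\end{equation*}
The distance $D(\psi)$ from $\phi$ to $\psi+2\pi\mathbb{Z}$ is at most $4$. So $A$ lies between $2\int D^{-2}d\nu$ and an absolute multiple of this integral. By the Cauchy--Schwarz inequality, there is an absolute constant $c>0$ such that
\begin{equation}\label{CS}
A\ge1/8,\qquad A+\Re v'(\phi)\ge c\,y^2A^2.
\end{equation}

Now let $\phi$ be as in the statement and solve $\dot\gamma(s)=-v_{t-s}(\gamma(s))$, $\gamma(0)=\phi$. Then $\ddot\gamma=W'(\gamma)/2$ and $\dot\gamma^2=W(\gamma)-u$ with $|u|\le C_t$, and $y:=\Im\gamma$ is increasing. Consider the set of points with imaginary part in $[0,2]$ and real part at distance at least $\delta$ from the poles. On this set $W$ and its derivatives are bounded, hence so is the speed of $\gamma$. Therefore $\gamma$ stays in it up to a time $s_0\in(0,t)$. This time, which we shall decrease a few times, and the constants $C$ depend only on $t,\delta,a,b$.

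Put $V:=W''(\gamma)/2$ and $V_0:=\Im W'(\gamma)/(2y)$, so that $\ddot y=V_0y$. Since $W$ is real on the real axis, Taylor's formula gives
\begin{equation*}
|V|+|V_0|\le C,\qquad|\Re V-V_0|\le Cy^2.
\end{equation*}
Let $K$ and $S$ solve $\ddot j=Vj$ with $K(0)=\dot S(0)=1$ and $\dot K(0)=S(0)=0$, and let $R:=\dot S/S$. For small $s_0$ we have $|K|\le2$, $s/2\le|S|\le2s$ and $\Re R>0$ on $(0,s_0]$. The function $j:=\partial_\phi\gamma$ solves the same equation, with $j(0)=1$ and $\dot j=-wj$, where $w(s):=v_{t-s}'(\gamma(s))$. As the Wronskian of $j$ and $S$ is constant,
\begin{equation}\label{Wr}
j=K-w(0)S,\qquad jS(R+w)=1.
\end{equation}

We compare $R$ with $A=\dot y/y$. They satisfy $\dot R=V-R^2$ and $\dot A=V_0-A^2$. Hence $\Delta:=\Re R-A$ satisfies
\begin{equation*}
\dot\Delta\ge-Cy^2-(\Re R+A)\Delta,\qquad\Delta(0^+)=+\infty.
\end{equation*}
Thus $\dot\Delta\ge-Cy^2$ wherever $\Delta\le0$, and so $\Delta(s)\ge-Cs\,y(s)^2$. Together with \eqref{CS}, this shows that at time $s_0$, if $s_0$ is small enough,
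\begin{equation*}
\Re(R+w)=\Delta+A+\Re w\ge y^2(cA^2-Cs_0)\ge\tfrac c2\,\dot y(s_0)^2.
\end{equation*}
Since $y\le8\dot y$, we also have $\dot y(0)\le\dot y(s_0)+Cs_0y(s_0)\le2\dot y(s_0)$. The second identity in \eqref{Wr} then gives $|j(s_0)|\le C/\dot y(0)^2$, and the first one gives $|w(0)|\le C+C/\dot y(0)^2$. This is the claim, because $w(0)=v_t'(\phi)$ and $\dot y(0)=-\Im v_t(\phi)$ is bounded. $\hfill\blacksquare$

\medskip
{\it Proof of Theorem \ref{Density}}: By Lemma \ref{Wall}, we may choose $\delta$ depending only on $t,a,b$ such that $\nu_t$ gives no mass to the punctured $3\delta$-neighborhoods of the poles of $W$. The function $-\Im v_t$ is the Poisson integral of $\nu_t$, and its cube has a bounded gradient in the region of Lemma \ref{Hol}. It follows that
\begin{equation*}
\nu_t=a\delta_\pi+b\delta_0+\rho_t(\psi)\frac{d\psi}{2\pi},
\end{equation*}
where $\rho_t^3$ is Lipschitz with a constant depending only on $t,a,b$. A change of variable gives the form of $f_t$.

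In particular $\rho_t$ is $1/3$-H\"older, uniformly for $t\ge\epsilon>0$ by restarting. Privalov's theorem (\cite[Chapter III]{Zyg}) says that conjugation is a bounded operator on periodic $1/3$-H\"older functions. Hence
\begin{equation}\label{Reg}
v_t(\phi)+a\tan(\phi/2)-b\cot(\phi/2)=-g_t(z)\sin\phi
\end{equation}
extends to a $1/3$-H\"older function of $\phi\in\overline\HH$, uniformly for $t\ge\epsilon$. Consequently $X_t(z)$ and $z(1-z)g_t(z)^2$ extend to jointly continuous functions of $t>0$ and $z\in\overline\HH$. The function $u_t$ also extends continuously to $\overline\HH$, by \eqref{Bur} away from the poles of $W$ and by Lemma \ref{Wall} near them. The first formula in \eqref{Sub} now extends the curve $(z_s)_{0\le s\le t}$, and in particular $\omega_t$, continuously to $z\in\overline\HH$. We keep the same notation for these extensions.

Let $x\in\R$. If $x\notin O_t$, then $X_t(x)$ and $u_t(x)$ are real. Indeed this follows from \eqref{Pick} and \eqref{En} on $(0,1)$, is obvious outside $[0,1]$, and holds at $0$ and $1$ by continuity. The whole curve $(z_s)$ ending at $x$ is then real. If $x\in O_t$, then $\Im\dot z_t=-2\pi x(1-x)f_t(x)<0$. Since $\Im z_s$ is nonincreasing, $z_s\in\HH$ for all $s<t$. So $\omega_t(x)$ has the property stated in (ii). Formula \eqref{Dens} follows from $\rho_t=\Re(iv_t)$ and \eqref{Bur}.

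Conversely, let $\omega$ have this property for some $x\in(0,1)$. By Proposition \ref{Flow} and joint continuity, $\dot F_t(\omega)=X_t(x)$. Then \eqref{En} gives $u_0(\omega)=u_t(x)$, so that $\omega=\Psi_{-t}(x,X_t(x),u_t(x))=\omega_t(x)$. As this point is not real, $x\in O_t$.

Finally, near a point $x\in O_t$, Lemma \ref{Hol} bounds the derivative of $X_t$, hence those of $u_t$ and $\omega_t$. From $F_t'(\omega_t)\omega_t'=1$ we get $F_t'(\omega_t(x))\neq0$. Therefore $\omega_t$ and $X_t$ extend analytically near $x$, and $f_t$ is analytic at $x$. $\hfill\blacksquare$

\section{The support for an arbitrary starting point}
\subsection{General parameter values}
We now show that the components of $O_t$ can only merge, and that they have all merged at time $T$.

\begin{teo}\label{Support}
Let $P,Q$ be arbitrary and let $t>0$.

{\rm(i)} The set $\R\setminus\supp\sigma_t$ is the image under $F_t$ of
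\begin{equation*}
\{\omega\in\R\setminus\supp\sigma_0:\ F_s'(\omega)>0\text{ for all }s\in[0,t]\}.
\end{equation*}

{\rm(ii)} The number of components of $O_t$ is nonincreasing in $t$. It is at most $n$ if $\sigma_0$ consists of $n$ atoms. It equals one for all $t\ge T$, whatever $\sigma_0$ is.

{\rm(iii)} Assume that $\sigma_0$ has finite support, or that $t>T$. If $x\in(0,1)$ is an endpoint of a component of $\supp\sigma_t$, then $f_t(x')\sim c|x'-x|^{1/2}$ for some $c>0$ as $x'\to x$ in this component.
\end{teo}

The proof rests on the fact that no mass crosses a real characteristic. Write $N_s(x):=\sigma_s((x,\infty))$.

\begin{lem}\label{Mass}
Let $x\in\R\setminus O_t$ and let $(z_s)$ be the real curve ending at $x$. Then $\sigma_0(\{z_0\})=0$, $z_s\notin O_s$ for $s\in(0,t]$, and $N_s(z_s)$ is constant on $[0,t]$.
\end{lem}

{\it Proof}: For $s>0$ the number $X_s(z_s)=\dot z_s$ is real, so $z_s\notin O_s$. Let $\Lambda_s(z):=\int\log(z-x')\,\sigma_s(dx')$ on $\HH$. Since $u_s(\infty)=1$, equation \eqref{PDE} gives $\partial_s\Lambda_s=(u_s-1)/4$. Hence
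\begin{equation*}
(\partial_s+X_s\partial_z)\Lambda_s=z(1-z)g_s^2+\tfrac14(\alpha^2-1).
\end{equation*}
The right-hand side is jointly continuous on $(0,\infty)\times\overline\HH$, and it is real on $\R\setminus O_s$. Integrate its imaginary part over $[s,t]$ along the characteristic ending at $x+i\epsilon$, and let $\epsilon\to0$. This yields $N_s(z_s)=N_t(x)$ for $s>0$.

By weak continuity, it remains to prove that $z_0$ is not an atom of $\sigma_0$. The function $X_0$ tends to $\dot z_0$ along the curve $\epsilon\mapsto\omega_t(x+i\epsilon)$, which ends at $z_0$. By Lindel\"of's theorem (\cite[Chapter 4]{Pom}), a holomorphic map between half-planes which has a limit along a curve ending at a boundary point has the same nontangential limit there. In view of \eqref{Pick}, this excludes an atom if $z_0\in(0,1)$. If $z_0=0$, the nontangential limit is $a+2\sigma_0(\{0\})$, while $\dot z_0^2=a^2$ by \eqref{En}. So there is no atom either. The case $z_0=1$ follows by reflection. $\hfill\blacksquare$

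\medskip
{\it Proof of Theorem \ref{Support}}: (i) If $\omega$ belongs to the displayed set, then $F_s(\omega+i\epsilon)\in\HH$ for all $s\le t$ and all small $\epsilon>0$. Thus $\omega+i\epsilon\in\omega_t(\HH)$. Lemma \ref{Gap} gives $F_t(\omega)\notin\supp\sigma_t$ and $\omega_t(F_t(\omega))=\omega$.

Conversely, let $x\notin\supp\sigma_t$ and $\omega:=\omega_t(x)$. By \eqref{Sub}, the maps $z\mapsto z_s$ and $z\mapsto\dot z_0$ are analytic near $x$ and real on the real axis. The former preserve $\HH$, so their derivatives at $x$ are positive. Since $X_0(\omega_t(z))=\dot z_0$, the function $X_0$ extends across a neighborhood of $\omega$ with real values. By \eqref{Pick} and Lemma \ref{Mass}, $\omega\notin\supp\sigma_0$. Differentiating $z_s=F_s(\omega_t(z))$ gives $F_s'(\omega)>0$.

(ii) Two points of $\R\setminus O_t$ have the same image under $N_t$ if and only if no component of $O_t$ lies between them. Hence the set $\mathcal M_t:=N_t(\R\setminus O_t)$ has $n+1$ elements if $O_t$ has $n<\infty$ components, and is infinite otherwise. By Lemma \ref{Mass}, $\mathcal M_t\subset\mathcal M_s$ for $0<s<t$, and $\mathcal M_t\subset N_0(\R)$. This proves the first two claims. If $t\ge T$ and $x\in\R\setminus O_t$, then $\omega_t(x)\notin(0,1)$ by Corollary \ref{Bound}(i). As $\omega_t(x)$ is not an atom of $\sigma_0$, we get $\mathcal M_t=\{0,\kappa\}$.

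(iii) We may assume that $\omega:=\omega_t(x)\notin\supp\sigma_0$. If $\sigma_0$ has finite support, this follows from Lemma \ref{Mass}. If $t>T$, then $z_s\notin(0,1)$ for $0\le s\le t-T$, by restarting Corollary \ref{Bound}(i). The curve $(z_s)$ is analytic and not constant, so one of these $z_s$ lies outside $[0,1]$, and we restart at that time.

Let $n$ be the order of the zero of $F_t-x$ at $\omega$. Lemma \ref{Gap} shows that $n\ge2$. Thus $j(s):=F_s'(\omega)$ vanishes at $t$. The curves $s\mapsto F_s(\omega)$ satisfy \eqref{Lin} and its first integral \eqref{En}. Differentiating in $\omega$, we get
\begin{equation*}
\ddot j=uj+u_0'(\omega)\left(z_s-\tfrac12\right),\qquad 2\dot z_s\,\dot j=u_0'(\omega)z_s(z_s-1)+2\ddot z_s\,j.
\end{equation*}
If $\dot j(t)=0$, the second equation gives $u_0'(\omega)=0$, and then the first one gives $j\equiv0$. This contradicts $j(0)=1$. So $\dot F_t'(\omega)\neq0$, and by \eqref{Sub},
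\begin{equation*}
|X_t(z)-X_t(x)|\asymp|\omega_t(z)-\omega|\asymp|z-x|^{1/n}.
\end{equation*}
The H\"older continuity of \eqref{Reg} forces $n\le3$.

Suppose that $n=3$. As $x$ borders a gap, the proof of (i) shows that $F_t'>0$ at points arbitrarily close to $\omega$. The zero of $F_t'$ being double, $F_t'\ge0$ near $\omega$. For $s<t$ close to $t$ we have $j(s)\ne0$ and $\omega=\omega_s(z_s)$, so $j(s)>0$ by Lemma \ref{Gap}. Hence $\dot j(t)<0$. There is therefore a fixed open interval $L\ni\omega$ on which $F_s'>F_t'\ge0$ for all $s<t$ close to $t$. Lemma \ref{Gap} gives $\sigma_s(F_s(L))=0$. Letting $s\uparrow t$, we see that $\sigma_t$ vanishes on the neighborhood $F_t(L)$ of $x$, a contradiction.

So $n=2$. Then $X_t(x')-X_t(x)$ is equivalent to a nonzero real multiple of $\sqrt{\pm(x'-x)}$, and it remains to take imaginary parts. $\hfill\blacksquare$

\subsection{Parameter values $\lambda=1$, $\theta\in(0,1)$}
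By Lemma \ref{Wall}, the support can contain $0$ at a positive time only if $a=0$, that is $\lambda=1$. The next proposition describes what happens then. Its reflection describes the point $1$ when $b=0$.

\begin{pro}\label{Hit}
Let $a=0$, and set
\begin{equation*}
\eta_*:=\int\frac{\sigma_0(dx)}{x}\in[\kappa,\infty],\qquad t_*:=\int_{\eta_*}^\infty\frac{d\eta}{\eta(\eta+b)}\in[0,T].
\end{equation*}
For $t>0$, we have $\rho_t(\pi)>0$ if and only if $t>t_*$. If moreover $0\notin\supp\sigma_0$, then $0\notin\supp\sigma_t$ for $t<t_*$, and $f_{t_*}(x)\sim cx^{-1/3}$ as $x\downarrow0$ for some $c>0$.
\end{pro}

{\it Proof}: For $\omega<0$, put
\begin{equation*}
h:=-\frac{X_0(\omega)}{\omega}=b+2\int\frac{1-\omega}{x-\omega}\,\sigma_0(dx)\ge1,\qquad k^2:=u_0(\omega)=\frac{b^2-\omega h^2}{1-\omega},
\end{equation*}
where the last equality is \eqref{En}. Thus $b<k<h$, and the definition of $F_s$ becomes
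\begin{equation}\label{Sq}
F_s(\omega)=\omega\,\Gamma_s(\omega)^2,\qquad\Gamma_s(\omega):=\cosh\frac{ks}{2}-\frac hk\sinh\frac{ks}{2}.
\end{equation}
The characteristic issued from $\omega$ reaches $0$ at time $\ell(\omega):=(2/k)\operatorname{artanh}(k/h)$. Characteristics do not cross, so $\ell$ is nonincreasing. It is analytic and tends to $\infty$ as $\omega\to-\infty$, so it is strictly decreasing. As $\omega\uparrow0$ we have $h\to b+2\eta_*$. Moreover $k\to b$ if $\eta_*<\infty$, and $k/h\to0$ otherwise. In both cases $\ell(\omega)\to t_*$.

The map $\omega_t$ sends $(-\infty,0)$ increasingly onto $\{\ell>t\}$. If $t>t_*$, then $\omega_t(0)<0$ and $u_t(0)>b^2$. If $0<t\le t_*$, then $\omega_t(0)=0$ and $u_t(0)=b^2$. The first claim follows, since $\rho_t(\pi)=\Re\sqrt{u_t(0)-b^2}$.

If $0\notin\supp\sigma_0$, then $\Gamma_s$ is analytic near $0$, and $t_*$ is the first zero of $s\mapsto\Gamma_s(0)$. This zero is simple. For $t<t_*$ we have $F_s'(0)=\Gamma_s(0)^2>0$ on $[0,t]$, and Theorem \ref{Support}(i) applies. At $t=t_*$, let $l\ge1$ be the order of the zero of $\Gamma_t$ at $0$. With $\omega=\omega_t(z)$, we have as $z\to0$ in $\overline\HH$
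\begin{equation*}
z\sim c_1\omega^{2l+1},\qquad v_t^2=\frac{\dot F_t(\omega)^2}{z(1-z)}=\frac{4\omega\dot\Gamma_t(\omega)^2}{1-z}\sim c_2\,\omega,\qquad c_1,c_2>0.
\end{equation*}
As $|z|\asymp|\phi-\pi|^2$, this gives $|v_t(\phi)|\asymp|\phi-\pi|^{1/(2l+1)}$, and H\"older continuity forces $l=1$. Since $\omega<0$ for $z<0$, the argument of $\omega_t(x)$ tends to $2\pi/3$ as $x\downarrow0$. Therefore $|\Im v_t|\sim c_3x^{1/6}$ with $c_3>0$, which is the last claim. $\hfill\blacksquare$

\medskip
In the last situation $\rho_{t_*}(\psi)\asymp|\psi-\pi|^{1/3}$, so the H\"older exponent $1/3$ provided by Theorem \ref{Density} cannot be improved. The time $T$ is optimal in the following sense.

\begin{cor}
If $ab=0$ and $0<t<T$, there are commuting projections of traces $p$ and $q$ for which $\supp\sigma_t$ is disconnected.
\end{cor}

{\it Proof}: By reflection we may assume $a=0$. Commuting projections realize all the measures $\sigma_0=\epsilon\delta_0+(\kappa-\epsilon)\delta_1$ with $0\le\epsilon\le\kappa$. For $\epsilon=0$ we have $t_*=T$, so $F_s'(0)>0$ on $[0,t]$ by \eqref{Sq}. By continuity there is $\omega\in(0,1)$ with $F_s'(\omega)>0$ on $[0,t]$. For this fixed $\omega$, the inequality persists for small $\epsilon>0$. By Theorem \ref{Support}(i) and Lemma \ref{Mass}, the point $F_t(\omega)$ then lies in a gap of $\sigma_t$ with mass $\epsilon$ on its left and $\kappa-\epsilon$ on its right. $\hfill\blacksquare$

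\section{The case of nested projections}
We return to the setting of \cite{DHH}, where $\sigma_0=\kappa\delta_1$, with arbitrary $(\lambda,\theta)$.

\begin{teo}\label{Nested}
Let $P,Q$ be nested, let $t>0$, and let $\Phi_t$ be given by \eqref{Phi}.

{\rm(i)} We have $\supp\sigma_t=[x_-,x_+]$ with $x_\pm=\Phi_t(u_\pm)$, where $u_-$ is the largest zero of $\Phi_t'$ in $(-\infty,1)$ and $u_+$ is its smallest zero in $(1,\infty)$.

{\rm(ii)} For $x\in(x_-,x_+)$, the equation $\Phi_t(u)=x$ has exactly one root $u\in\HH$, and $f_t(x)$ is given by \eqref{Dens}. The density is positive and analytic on $(x_-,x_+)$.

{\rm(iii)} The density vanishes like a square root at any edge lying in $(0,1)$. We have $x_+=1$ if and only if $\theta(1+\lambda)=1$, and then $f_t(x)\sim c(1-x)^{-1/2}$ at $1$. We have $x_-=0$ if and only if $\lambda=1$ and $t\ge T$. In that case $f_t(x)\sim cx^{-1/3}$ at $0$ if $t=T$, and $f_t(x)\sim cx^{-1/2}$ if $t>T$. Here $c$ stands for various positive constants.
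\end{teo}

For $\lambda=1$, the critical time is thus $T=(1-2\theta)^{-1}\log((1-\theta)/\theta)$, which replaces the time $2$ of \cite{DHH}. The only part of the theorem which needs a new argument is the uniqueness of the root.

\begin{lem}\label{Uniq}
For $x\in(0,1)$, the equation $\Phi_t(u)=x$ has at most one root in $\HH$.
\end{lem}

{\it Proof}: Let $u\in\HH$ and let $y(s):=\cosh(s\sqrt u)-\sinh(s\sqrt u)/\sqrt u$, so that $\ddot y=uy$, $y(0)=1$ and $\dot y(0)=-1$. At $s=t/2$ we have
\begin{equation*}
E_\gamma=-(\dot y+\gamma y),\qquad uy^2-\dot y^2=u-1,\qquad\Im(\dot y\bar y)=\Im u\int_0^{t/2}|y(s)|^2ds.
\end{equation*}
Hence $M(u):=\dot y(t/2)/y(t/2)$ is a holomorphic self-map of $\HH$. The equation $\Phi_t(u)=x$ reads $(M+\alpha)(M+\beta)+(1-x)(u-M^2)=0$. After division by $M+\alpha$ it becomes
\begin{equation}\label{Weyl}
xM+\beta+(1-x)\alpha+(1-x)\frac{u-\alpha^2}{M+\alpha}=0.
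\end{equation}
Now $1/(M+\alpha)$ is the value at $(t/2,t/2)$ of the Green function of $u-d^2/ds^2$ on $[0,t/2]$, with the self-adjoint boundary conditions $\dot y+y=0$ at $0$ and $\dot y+\alpha y=0$ at $t/2$. The eigenfunction expansion of this regular Sturm--Liouville problem (\cite[Chapter 7]{CL}) gives the absolutely convergent series
\begin{equation*}
\frac{1}{M(u)+\alpha}=\sum_{j\ge1}\frac{c_j}{u-e_j},\qquad c_j>0,
\end{equation*}
where $e_1>e_2>\cdots$ are the zeros of $E_\alpha$. Exactly one of them exceeds $\alpha^2$. Indeed
\begin{equation}\label{Exp}
2kE_\gamma(k^2)=(k-\gamma)(k+1)e^{-kt/2}-(k+\gamma)(k-1)e^{kt/2},
\end{equation}
so for $k>\alpha$ we have $E_\alpha(k^2)=0$ if and only if $k>1$ and
\begin{equation*}
e^{kt}=1+\frac{2(1-\alpha)}{k+\alpha-1-\alpha/k}.
\end{equation*}
The right-hand side decreases from $\infty$ to $1$ on $(1,\infty)$, so there is one solution.

For $j\ge2$, the function $(u-\alpha^2)/(u-e_j)$ therefore has nonnegative imaginary part on $\HH$. So \eqref{Weyl} has the form $\Pi(u)+c/(u-e_1)=0$, where $c>0$ and $\Pi$ is a holomorphic self-map of $\HH$. Its roots are the fixed points of the self-map $u\mapsto e_1-c/\Pi(u)$ of $\HH$. This map is not the identity, since $\Phi_t$ is not constant. By the Schwarz lemma it has at most one fixed point. $\hfill\blacksquare$

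\medskip
{\it Proof of Theorem \ref{Nested}}: Here $g_0(\omega)=\kappa/(\omega-1)$, whence
\begin{equation*}
X_0(\omega)=a-\omega,\qquad u_0(\omega)=1+\frac{(1-\alpha)(1-\beta)}{\omega-1}.
\end{equation*}
From \eqref{Exp} we get
\begin{equation}\label{Sz}
\Phi_t(k^2)=\frac{1+\zeta}{4k^2}\left[\frac{(k-\alpha)(k-\beta)}{\zeta}+(k+\alpha)(k+\beta)\right],\quad\zeta:=\frac{k-1}{k+1}e^{kt}.
\end{equation}
As a function of $t$, this is $1/2+\alpha\beta/(2k^2)$ plus a combination of $e^{\pm kt}$, so it solves \eqref{Lin} with $u=k^2$. For $u=u_0(\omega)$, formula \eqref{Phi} gives $\Phi_0(u)=\omega$ and $\dot\Phi_0(u)=a-\omega$. Therefore
\begin{equation}\label{Inv}
F_t=\Phi_t\circ u_0,\qquad\Phi_t(u_t(z))=z.
\end{equation}

By Theorem \ref{Support}(ii), $O_t$ is an interval $(x_-,x_+)$. The function $\Phi_t$ has a simple pole at $1$, with residue $(1-\alpha)(1-\beta)e^{-t}>0$, and $u_t(\infty)=1$. By \eqref{Inv}, $u_t$ maps $(x_+,\infty)$ diffeomorphically onto $(1,u_t(x_+))$, and $\Phi_t'$ does not vanish on the latter interval. It vanishes at $u_t(x_+)$, since otherwise Lemma \ref{Gap} would give $x_+\notin\supp\sigma_t$. The same argument on $(-\infty,x_-)$ completes the proof of (i).

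For $x\in O_t$ the number $u_0(\omega_t(x))$ is a non-real root of $\Phi_t(u)=x$. Its conjugate is also a root, and \eqref{Dens} is unchanged by conjugation of $u$. So (ii) follows from Theorem \ref{Density} and Lemma \ref{Uniq}. Finally, (iii) follows from Theorem \ref{Support}(iii), Lemma \ref{Wall} and Proposition \ref{Hit}, where $t_*=T$ at the point $0$ and, after reflection, $t_*=0$ at the point $1$. $\hfill\blacksquare$

\begin{rem}
When $\lambda=1,\theta=1/2$, formula \eqref{Sz} reduces to $\Phi_t(k^2)=(2+\zeta+\zeta^{-1})/4$. The equation $\Phi_t(k^2)=\cos^2(\psi/2)$ is then $\zeta=e^{\pm i\psi}$, and $\rho_t(\psi)=\Re k$ for the root with positive real part. This is Biane's description of the density of $Y_{2t}$ (\cite{Biane1}), so we recover the theorem of \cite{DHH}.
\end{rem}

\section{Derivation of the moments}
We end with the moments in the nested case. Since $p\,m_n(t)=\tau(J_t^n)$ is unchanged when $P$ and $Q$ are exchanged, it is enough to consider $\lambda\le1$. Set
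\begin{gather*}
\mathsf A(w):=\frac{(p+(1-p)w)(1-q+qw)}{(1+w)^2},\\
\mathsf B(w):=\frac{(1-p+pw)(q+(1-q)w)}{(1+w)^2},
\end{gather*}
and let $c(n,j,r)$ be the Taylor coefficients of the rational function
\begin{equation*}
C_{n,j}(w):=\sum_{l=j}^n\binom nl\binom n{l-j}\mathsf A(w)^l\,\mathsf B(w)^{n-l}=\sum_{r\ge0}c(n,j,r)w^r.
\end{equation*}

\begin{teo}\label{Moments}
Let $P\le Q$. For all $n\ge1$ and $t\ge0$,
\begin{equation*}
m_n(t)=m_n(\infty)+\frac{1}{\lambda\theta}\sum_{j=1}^n\frac{e^{-jt}}{j}\sum_{r=0}^{j-1}c(n,j,r)\,L^1_{j-1-r}(2jt),
\end{equation*}
where $L^1_r$ are the Laguerre polynomials of index $1$ and $m_n(\infty)$ is the $n$-th moment of the stationary distribution.
\end{teo}

{\it Proof}: Integrate \eqref{PDE} against $z^n$ over a large circle and substitute $u=u_t(z)$. By \eqref{Inv}, $z=\Phi_t(u)$ and $u$ turns once clockwise around $1$. In view of \eqref{Dec},
\begin{equation*}
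p\,\dot m_n(t)=-\frac14\operatorname*{Res}_{u=1}\Phi_t(u)^n=-\frac12\operatorname*{Res}_{k=1}k\,\Phi_t(k^2)^n.
\end{equation*}
Put $k=(1+w)/(1-w)$, so that $\zeta=we^{kt}$. Since $\{\alpha,\beta\}=\{1-2p,2q-1\}$, formula \eqref{Sz} reads $\Phi_t(k^2)=(1+\zeta)(\mathsf A/\zeta+\mathsf B)$. In its $n$-th power the coefficient of $\zeta^{-j}$ is $C_{n,j}(w)$, and only the terms with $j\ge1$ have a pole at $k=1$. Integrating in time, we obtain
\begin{equation*}
p\,(m_n(t)-m_n(\infty))=\sum_{j=1}^n\frac{1}{2j}\operatorname*{Res}_{k=1}\frac{C_{n,j}(w)}{w^j}e^{-jkt},
\end{equation*}
because the $j$-th residue is $e^{-jt}$ times a polynomial in $t$ and so vanishes at infinity. It remains to use the generating function of the Laguerre polynomials:
\begin{equation*}
\frac12e^{-jkt}\,dk=\frac{e^{-jt}}{(1-w)^2}\exp\left(-\frac{2jtw}{1-w}\right)dw=e^{-jt}\sum_{r\ge0}L_r^1(2jt)w^r\,dw.
\end{equation*}
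Extracting the coefficient of $w^{j-1}$ proves the theorem. $\hfill\blacksquare$

\begin{rem}
For $n=1$ the formula gives $m_1(t)=\theta+(1-\theta)e^{-t}$. For $\lambda=1,\theta=1/2$ we have $\mathsf A=\mathsf B=1/4$, so $C_{n,j}$ is the constant $4^{-n}\binom{2n}{n-j}$ by Vandermonde's identity. Only $r=0$ contributes, and the formula is that of \cite{DHH}.
\end{rem}

\end{document}
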